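\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CW}{\mathcal W}
\newcommand{\CT}{\mathcal T}
\newcommand{\CJ}{\mathcal J}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\CB}{C_{2/q,q'}}
\newcommand{\eps}{\varepsilon}

\title{\bf Dimension-free capacitary estimates and the Wiener test\\ for semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q>1$ and let $E$ be any closed subset of $\R^{N+1}$. We prove that the maximal solution of $\partial_tu-\Delta u+u^q=0$ outside $E$ is $\sigma$-moderate, and that its value at each point is comparable to a capacity of $E$, with constants depending on $q$ alone. When $E=F\times\{0\}$, this capacity is equivalent to the Gaussian $(2/q,q')$-capacity of a dilate of $F$. We also express it by a series of parabolic Sobolev capacities. This gives a necessary and sufficient condition for the existence of a large solution in an arbitrary open subset of $\R^{N+1}$. It also shows that the series of Marcus and V\'eron for initial sets must be modified when $q\le3$, and provides the modification.
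\end{abstract}

\noindent{\footnotesize {\it Mathematics Subject Classification.} 35K58; 35B44; 31C15; 31C45.\\
{\it Key words.} Heat equation; absorption; maximal solutions; initial trace; Bessel capacities; Gaussian capacities; Wiener test.}

\tableofcontents

\section{Introduction}

Let $N\ge1$, $q>1$ and $q'=q/(q-1)$. We consider the nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu-\Delta u+u^q=0
\end{equation}
in the complement of a closed set $E\subset\R^{N+1}$. There is a largest one, denoted by $\overline U_E$, and the problem is to determine its size from the geometry of $E$.

If $E=F\times\{0\}$, the restriction of $\overline U_E$ to $\{t>0\}$ is the maximal solution $\overline u_F$ whose initial trace vanishes outside $F$. For $q<q_c:=1+2/N$ and $F=\{0\}$, it is the very singular solution of Brezis, Peletier and Terman \cite{BPT}. For $q\ge q_c$ points are removable, and the relevant set function is the Bessel capacity $\CB$ (Baras and Pierre \cite{BP}). In this range, the main estimate of Marcus and V\'eron \cite{MV} states that $\overline u_F$ is comparable, with constants depending on $N$ and $q$, to
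\begin{equation}\label{WMV}
W_F(x,t)=t^{-\frac1{q-1}}\sum_{n=0}^\infty(n+1)^{\frac N2-\frac1{q-1}}e^{-\frac n4}\,\CB\Big(\frac{F_n}{\sqrt{(n+1)t}}\Big),
\end{equation}
where $F_n=\{y\in F:nt\le|x-y|^2\le(n+1)t\}$. They deduce that $\overline u_F$ is $\sigma$-moderate, that is, an increasing limit of solutions with measure data. Gkikas and V\'eron \cite{GV} used this in their classification of the positive solutions in $\R^N\times(0,\infty)$.

For the stationary equation $-\Delta u+u^q=0$, arbitrary closed sets are understood. The Wiener test for boundary blow-up is due to Dhersin and Le Gall \cite{DL1} for $q=2$ and to Labutin \cite{La} in general. Bilateral estimates and $\sigma$-moderateness are proved in \cite{MVe}.

Less is known about \eqref{eq} for general $E$. When $q=2$, Delmas and Dhersin \cite{DD} proved that the hitting measure of $E$ for the graph of the Brownian snake, which is the maximal solution, is comparable to a weighted capacity. Their upper bound uses $L^2$ estimates, and its constant depends on $N$. Domains of revolution had been treated in \cite{DL2}, also for $q=2$. For $q\ge q_c$, Nguyen and V\'eron \cite{NV} found a necessary condition, and a different sufficient condition, for the existence of a solution which blows up on the parabolic boundary of $E^c$.

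Our purpose is to give a bilateral estimate for every closed $E\subset\R^{N+1}$ and every $q>1$, with constants independent of the dimension. Let $H(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ for $t>0$ and $H=0$ for $t\le0$. We write $\HH[\mu]=H*\mu$, the convolution being taken in $\R^{N+1}$.

\begin{definition}
We denote by $\mathfrak M_q(E)$ the set of finite nonnegative measures $\mu$ with compact support in $E$ such that $\HH[\mu]\in L^q_{loc}(\R^{N+1})$, and by $u_\mu$ the nonnegative solution of
\begin{equation}\label{umu}
u_\mu+\HH[u_\mu^q]=\HH[\mu].
\end{equation}
In $E^c$ we set $\underline U_E=\sup\{u_\mu:\mu\in\mathfrak M_q(E)\}$.
\end{definition}

The next definition is the $L^{q'}$ version of the one in \cite{DD}.

\begin{definition}
For $z=(x,t)$ let $S_z=\R^N\times(-\infty,t)$, $h_z(w)=H(z-w)$ and $dm_z=h_z(w)\,dw$. For $f\ge0$ and $w\in S_z$ put
\[
\V_zf(w)=\frac1{h_z(w)}\int_{S_z}H(w'-w)f(w')\,dm_z(w').
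\]
The capacity of $A\subset\R^{N+1}$ with pole $z$ is
\[
\Capa_z(A)=\inf\Big\{\int_{S_z}f^{q'}dm_z:\ f\ge0,\ \V_zf\ge1\text{ on }A\cap S_z\Big\}.
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For every $q>1$ there is a constant $C_q$, depending only on $q$, such that for every $N\ge1$ and every closed set $E\subset\R^{N+1}$,
\begin{equation}\label{bil}
(q-1)q^{-q'}\Capa_z(E)\le\underline U_E(z)=\overline U_E(z)\le C_q\Capa_z(E)\qquad\forall z\in E^c.
\end{equation}
\end{theorem}

The quantity $\Capa_z(E)$ can be computed from the usual parabolic capacity, defined on compact sets by
\[
C_{2,1,q'}(K)=\inf\big\{\|\eta\|^{q'}_{W^{2,1}_{q'}}:\ \eta\in C_c^\infty(\R^{N+1}),\ \eta\ge1\text{ near }K\big\}.
\]
Let $\delta_\lambda(y,s)=(\lambda y,\lambda^2s)$ and, for $k\in\mathbb Z$ and $n\ge0$,
\[
A_{k,n}(z)=\Big\{(y,s):\ 4^{-k-1}\le t-s\le4^{-k},\ \ n\le\frac{|x-y|^2}{t-s}\le n+1\Big\}.
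\]
We define
\begin{equation}\label{CW}
\CW_E(z)=\sum_{k\in\mathbb Z}\sum_{n=0}^\infty4^{\frac k{q-1}}(n+1)^{\frac1{q-1}-\frac N2}e^{-\frac n4}\,C_{2,1,q'}\Big(\delta_{2^k\sqrt{n+1}}\big(E\cap A_{k,n}(z)\big)\Big).
\end{equation}
The symbol $\approx$ denotes two-sided inequalities with constants depending on $N$ and $q$. We write $\approx_q$ when they depend on $q$ only.

\begin{theorem}\label{series}
For every $q>1$, every closed $E\subset\R^{N+1}$ and every $z\in\R^{N+1}$, we have $\Capa_z(E)\approx\CW_E(z)$.
\end{theorem}

For initial sets the estimate takes a simpler form. Let $\gamma$ be the standard Gaussian measure on $\R^N$, and let $\CT_\tau$ be the Ornstein--Uhlenbeck semigroup, with generator $\mathcal A=\Delta-\xi\cdot\nabla$. The Gaussian $(2/q,q')$-capacity is
\[
\CB^\gamma(A)=\inf\Big\{\int f^{q'}d\gamma:\ f\ge0,\ \CJ f\ge1\text{ on }A\Big\},
\]
where
\[
\CJ=(I-\mathcal A)^{-1/q}=\frac1{\Gamma(1/q)}\int_0^\infty\tau^{\frac1q-1}e^{-\tau}\CT_\tau\,d\tau .
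\]

\begin{theorem}\label{initial}
For every $q>1$, every closed $F\subset\R^N$ and every $(x,t)\in\R^N\times(0,\infty)$,
\begin{equation}\label{gauss}
\overline u_F(x,t)\approx_q t^{-\frac1{q-1}}\,\CB^\gamma\Big(\frac{F-x}{\sqrt{2t}}\Big)
\end{equation}
and
\begin{equation}\label{Wstar}
\overline u_F(x,t)\approx W_F^*(x,t):=t^{-\frac1{q-1}}\sum_{n=0}^\infty(n+1)^{\frac1{q-1}-\frac N2}e^{-\frac n4}\,\CB\Big(\sqrt{\tfrac{n+1}t}\,F_n\Big).
\end{equation}
\end{theorem}

For $F=\{0\}$ and $q<q_c$, \eqref{Wstar} gives $t^{-1/(q-1)}(1+|x|^2/t)^{1/(q-1)-N/2}e^{-|x|^2/4t}$, in agreement with \cite{BPT}.

The series \eqref{Wstar} differs from \eqref{WMV}: each shell is rescaled so that its thickness, and not its radius, is of order one. We show in Proposition \ref{compare} that the two series are equivalent if $q>3$. If $q_c\le q\le3$ they are not, and \emph{the bound $\overline u_F\le CW_F$ stated in \cite{MV} fails}. The lower bound and the $\sigma$-moderateness asserted in \cite{MV} hold in all cases. They follow from our results, whose proofs do not use the estimates of \cite{MV}.

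We also obtain the exact condition for boundary blow-up. Put $Q_\varrho(z)=B_\varrho(x)\times(t-\varrho^2,t)$. As in \cite{NV}, the parabolic boundary $\partial_pO$ of an open set $O$ consists of those $z\in\partial O$ for which every $Q_\varrho(z)$ meets $O^c$. A solution $u$ in $O$ is \emph{large} if
\begin{equation}\label{large}
\lim_{\varrho\to0}\ \inf_{O\cap Q_\varrho(z)}u=\infty
\end{equation}
for all $z\in\partial_pO$, where $\inf\emptyset=\infty$.

\begin{theorem}\label{wiener}
Let $q>1$, let $O\subset\R^{N+1}$ be open and let $z\in\partial O$. The following are equivalent:
\begin{itemize}
\item[(i)] $\CW_{O^c}(z)=\infty$;
\item[(ii)] $\overline U_{O^c}(w)\to\infty$ as $w\to z$ in $O$;
\item[(iii)] some solution of \eqref{eq} in $O$ satisfies \eqref{large}.
\end{itemize}
In particular, $O$ admits a large solution if and only if $\CW_{O^c}=\infty$ on $\partial_pO$.
\end{theorem}

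This closes the gap between the two conditions of \cite{NV}. For $q=2$, the criterion with $\Capa_z$ in place of $\CW$ is in \cite{DD}.

Section 2 contains the upper estimate. Its key point is a pointwise bound for $\nabla\V_zf$ by an ergodic maximal function, which replaces estimates of second derivatives and involves no covering argument. Section 3 contains the lower estimate and completes the proof of Theorem \ref{main}. In Section 4 we evaluate the capacity, and Section 5 is devoted to applications. Two integral inequalities are proved in the Appendix.

\section{Estimates from above}

{\it Notation and standard facts.} We put $p=q'$. A subsolution (supersolution) is a nonnegative continuous function satisfying $\partial_tu-\Delta u+u^q\le0$ ($\ge0$) in the sense of distributions. If $u$ is a subsolution and $v$ a supersolution, then $(u-v)_+$ is a subsolution. This follows from Kato's inequality, since $a^q-b^q\ge(a-b)^q$ for $a\ge b\ge0$. For a suitable $C=C(N,q)$, the Keller--Osserman barrier
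\begin{equation}\label{KO}
v_R(y,s)=C(R^2+s)^{-\frac1{q-1}}+C\Big(\frac R{R^2-|y|^2}\Big)^{\frac2{q-1}}
\end{equation}
is a supersolution in $D_R=B_R\times(-R^2,\infty)$; see \cite[Section 3]{NV}. In particular, the subsolutions in a given open set are locally uniformly bounded.

In the rest of this section, \emph{all constants depend on $q$ only}. We prove the following result.

\begin{theorem}\label{upper}
Let $E\subset\R^{N+1}$ be closed, let $u$ be a subsolution in $E^c$ and let $z\in\R^{N+1}$. If $u\ge\lambda$ in $Q_\varrho(z)\setminus E$ for some $\varrho,\lambda>0$, then $\lambda\le C_q\Capa_z(E)$. In particular, $u(z)\le C_q\Capa_z(E)$ if $z\notin E$.
\end{theorem}

\subsection{Capacities and the bridge semigroup}

The kernel of $\V_z$ is lower semicontinuous, so Meyers' theory of $L^p$ capacities applies \cite[Sections 2.3 and 2.5]{AH}. Thus $\Capa_z$ is countably subadditive and continuous along increasing sequences of sets. In particular, for closed $E$,
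\begin{equation}\label{inner}
\Capa_z(E)=\sup\{\Capa_z(K):K\subset E\cap S_z,\ K\text{ compact}\}.
\end{equation}
For compact $K\subset S_z$, the dual formula \cite[Theorem 2.5.1]{AH}, written for the measures $h_z\mu$, reads
\begin{equation}\label{dual}
\Capa_z(K)^{1/p}=\sup\Big\{\HH[\mu](z):\ \mu\ge0,\ \operatorname{supp}\mu\subset K,\ \int\HH[\mu]^q\,dm_z\le1\Big\}.
\end{equation}

We now take $z=0$ and drop the index $z$ from $S,h,m,\V$. We write the points of $S$ as $(y,-\sigma)$ and regard functions on $S$ as functions of $(y,\sigma)\in\R^N\times(0,\infty)$. Then $h=H(y,\sigma)$. Set
\[
\CL\phi=h^{-1}(\partial_\sigma-\Delta)(h\phi)=\partial_\sigma\phi-\Delta\phi+\frac y\sigma\cdot\nabla\phi .
\]
If $f\in C_c^\infty(S)$, Duhamel's formula shows that $\V f$ is smooth and that $\CL\V f=\V\CL f=f$.

\begin{lemma}\label{smooth}
Let $K\subset S$ be compact and $\eps>0$. There is a nonnegative $f\in C_c^\infty(S)$ such that $\V f>1$ on $K$ and $\int f^pdm\le\Capa_0(K)+\eps$.
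\end{lemma}

\begin{proof}
Choose $f_0\ge0$ with $\V f_0>1$ on $K$ and $\int f_0^p\,dm<\Capa_0(K)+\eps$. Let $f_j\uparrow f_0$, where the $f_j\ge0$ are bounded and compactly supported in $S$. The open sets $\{\V f_j>1\}$ increase and cover $K$, so $\min_K\V f_j>1$ for some $j$. The mollifications of this $f_j$ converge to it in every $L^b$, $b<\infty$. Since $H\in L^a_{loc}$ for some $a>1$, their potentials converge uniformly on $K$. Hence one of them has the required properties.
\end{proof}

For $0<\tau<\sigma$ and $a=1-\tau/\sigma$, define
\begin{equation}\label{P}
\begin{aligned}
P_\tau f(y,\sigma)&=\frac1{h(y,\sigma)}\int_{\R^N}H(y-y',\tau)\,(hf)(y',\sigma-\tau)\,dy'\\
&=\int_{\R^N}f\big(ay+\sqrt{2a\tau}\,\xi,\ \sigma-\tau\big)\,d\gamma(\xi),
\end{aligned}
\end{equation}
and put $P_\tau f(y,\sigma)=0$ for $\tau\ge\sigma$. The second expression is obtained by completing the square. This is the semigroup of the space-time Brownian bridge ending at the pole, and $\V=\int_0^\infty P_\tau\,d\tau$.

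By the first expression, $(P_\tau)$ is a strongly continuous semigroup of contractions of $L^1(m)$. By the second, it contracts $L^\infty(m)$. For any such semigroup, the Hopf--Dunford--Schwartz theorem \cite[Section VIII.7]{DS} states that $g\mapsto\sup_{T>0}|T^{-1}\int_0^TP_\tau g\,d\tau|$ is bounded in $L^b$, $1<b<\infty$, with a bound depending only on $b$. Put $r=(1+p)/2$ and, for $f\ge0$,
\[
f^*=\Big(\sup_{T>0}\frac1T\int_0^TP_\tau(f^r)\,d\tau\Big)^{1/r}.
\]
Taking $b=p/r$, we obtain
\begin{equation}\label{max}
\int(f^*)^p\,dm\le C\int f^p\,dm .
\end{equation}

\subsection{A pointwise estimate}

The next lemma is modelled on Hedberg's inequality for Riesz potentials \cite{He}. Semigroup maximal functions have been used for dimension-free pointwise estimates in Gaussian spaces, for instance in \cite{ABT,Sh}.

\begin{lemma}\label{hedberg}
If $0\le f\in C_c^\infty(S)$ and $\phi=\V f$, then $|\nabla\phi|^2\le C\,\phi f^*$ in $S$.
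\end{lemma}

\begin{proof}
Fix $(y,\sigma)$ and a unit vector $e$. For $j=0,1,3$ set
\[
g_j(\tau)=\int|\xi\cdot e|^j\,f\big(ay+\sqrt{2a\tau}\,\xi,\sigma-\tau\big)\,d\gamma(\xi)\qquad(0<\tau<\sigma),
\]
and $g_j(\tau)=0$ for $\tau\ge\sigma$. Then $\phi=\int_0^\infty g_0\,d\tau$. A Gaussian integration by parts in \eqref{P} gives $|\partial_eP_\tau f|\le(a/2\tau)^{1/2}g_1(\tau)$. Hence
\[
|\partial_e\phi|\le\int_0^\infty\tau^{-1/2}g_1(\tau)\,d\tau .
\]
If $\phi$ or $f^*$ vanishes at $(y,\sigma)$, then $g_1=0$ a.e.\ and there is nothing to prove. Assume that both are positive.

The law of $\xi\cdot e$ is the one-dimensional standard Gaussian, whatever $N$ is. H\"older's inequality therefore gives $g_j\le C(P_\tau(f^r))^{1/r}$, and Jensen's inequality gives $\int_0^Tg_j\,d\tau\le CTf^*$ for all $T>0$. Summing over dyadic intervals, we get for every $\delta>0$
\[
\int_0^\delta\tau^{-1/2}g_1\,d\tau\le C\delta^{1/2}f^*,\qquad\int_\delta^\infty\tau^{-3/2}g_3\,d\tau\le C\delta^{-1/2}f^*.
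\]
Since $g_1\le g_0^{2/3}g_3^{1/3}$, another use of H\"older's inequality yields
\[
\int_\delta^\infty\tau^{-1/2}g_1\,d\tau\le\phi^{2/3}\Big(\int_\delta^\infty\tau^{-3/2}g_3\,d\tau\Big)^{1/3}\le C\phi^{2/3}\delta^{-1/6}(f^*)^{1/3}.
\]
The choice $\delta=\phi/f^*$ gives $|\partial_e\phi|\le C(\phi f^*)^{1/2}$. Finally we take the supremum over $e$.
\end{proof}

\subsection{The global estimate}

Test functions with exponent $2q'$ are standard for this equation \cite{BP,MV}. The use of the weight $h$ comes from \cite{DD}.

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $z=0$ and $\Capa_0(E)<\infty$. Fix $R>2\varrho$, $\sigma_0\in(0,\varrho^2)$ and $\eps>0$.

\smallskip\noindent{\it Step 1: localization.} Let $u_R=(u-v_R)_+$ in $D_R\setminus E$ and $u_R=0$ elsewhere. Since $v_R$ blows up on $\partial D_R$, the function $u_R$ vanishes near each point of $\partial D_R\setminus E$. It is therefore a subsolution in $E^c$. Apply Lemma \ref{smooth} to
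\[
K=E\cap\big(\overline B_R\times[-R^2,-\sigma_0/2]\big),
\]
and set $\phi=\V f$ and $\zeta=(1-\phi)_+^{2p}$. Then $\zeta\in C^2(S)$ and $\zeta=0$ near $K$. Because $2p-2=2p/q$, Lemma \ref{hedberg} gives
\begin{equation}\label{Lzeta}
-\CL\zeta=2p(1-\phi)_+^{2p-1}f+2p(2p-1)(1-\phi)_+^{2p-2}|\nabla\phi|^2\le C\zeta^{1/q}(f+f^*).
\end{equation}

\noindent{\it Step 2: integration.} The set $\overline D_R\cap\{\sigma\ge\sigma_0/2\}\cap\{\phi\le1\}$ is compact and disjoint from $E$. We may therefore test the inequality for $u_R$ with $h\zeta\vartheta(\sigma)$, where $\vartheta\ge0$ is smooth and vanishes for $\sigma\le\sigma_0/2$. (Multiply by a function in $C_c^\infty(E^c)$ equal to $1$ near that compact set; no term is changed.) This gives
\[
\int u_R\zeta\vartheta'\,dm\le\int\vartheta\,\big(-u_R\CL\zeta-u_R^q\zeta\big)\,dm .
\]
By \eqref{Lzeta} and Young's inequality, the bracket is at most $C(f+f^*)^p$. Let $\vartheta$ tend to the indicator of $(\sigma_0,\infty)$ through nondecreasing functions with values in $[0,1]$. Using \eqref{max}, we obtain
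\begin{equation}\label{slice}
\int_{\R^N}(u_R\zeta h)(y,\sigma_0)\,dy\le C\int f^p\,dm\le C\big(\Capa_0(E)+\eps\big).
\end{equation}

\noindent{\it Step 3: passage to the pole.} We have $\zeta\ge1-2p\phi$. Since $m(\{\sigma<\sigma_0\})=\sigma_0$,
\[
\int_{\R^N}(\phi h)(y,\sigma_0)\,dy=\int_{\{\sigma<\sigma_0\}}f\,dm\le\sigma_0^{1/q}\big(\Capa_0(E)+\eps\big)^{1/p}.
\]
The points of $B_\varrho\times\{-\sigma_0\}$ at which $\zeta>0$ lie outside $E$, so $u\ge\lambda$ there. Hence the left-hand side of \eqref{slice} is at least
\[
\Big(\lambda-\sup_{Q_\varrho(0)}v_R\Big)_+\Big(\int_{B_\varrho}H(y,\sigma_0)\,dy-2p\,\sigma_0^{1/q}\big(\Capa_0(E)+\eps\big)^{1/p}\Big).
\]
Let $\sigma_0\to0$, then $R\to\infty$, and then $\eps\to0$. This gives $\lambda\le C\Capa_0(E)$. The last assertion follows from the continuity of $u$.
\end{proof}

\section{Estimate from below}

We first recall the basic properties of $u_\mu$; see \cite{BP}. For $\mu\in\mathfrak M_q(E)$, equation \eqref{umu} has a unique nonnegative solution, and this solution increases with $\mu$. (The solutions with mollified data lie below the mollifications of $\HH[\mu]$, which converge in $L^q(\{t<T\})$ for each $T$. This gives existence, and Kato's inequality gives comparison.) Outside the support of $\mu$, the function $u_\mu$ is a classical solution of \eqref{eq} and \eqref{umu} holds at every point.

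The set $\mathfrak M_q(E)$ is stable under addition, so the family $\{u_\mu\}$ is directed upwards. It is locally bounded in $E^c$ by \eqref{KO}, and hence locally equicontinuous. Consequently there is an increasing sequence $\mu_j\in\mathfrak M_q(E)$ such that $u_{\mu_j}\uparrow\underline U_E$ locally uniformly in $E^c$. Thus $\underline U_E$ is a $\sigma$-moderate solution of \eqref{eq}.

\begin{theorem}\label{lower}
Let $E\subset\R^{N+1}$ be closed. Then:
\begin{itemize}
\item[(i)] $\displaystyle\liminf_{E^c\ni w\to z}\underline U_E(w)\ge(q-1)q^{-q'}\Capa_z(E)$ for every $z$ in the closure of $E^c$;
\item[(ii)] every subsolution in $E^c$ is bounded above by $\underline U_E$.
\end{itemize}
\end{theorem}

Part (ii) shows that $\overline U_E$ exists and equals $\underline U_E$. Theorem \ref{main} is therefore a consequence of Theorems \ref{upper} and \ref{lower}.

\subsection{Solutions with measure data}

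As in \cite{MV,NV}, we start from the inequality $u_\mu\ge\HH[\mu]-\HH[\HH[\mu]^q]$, which follows from \eqref{umu}.

\begin{proof}[Proof of Theorem \ref{lower}(i)]
Let $K\subset E\cap S_z$ be compact, let $\mu$ be admissible in \eqref{dual}, and put $a=\HH[\mu](z)$. The weight $h_z$ is bounded below near $K$, and $\HH[\mu]$ is bounded away from $K$. Hence $\mu\in\mathfrak M_q(E)$. For $\lambda\ge0$,
\[
u_{\lambda\mu}(z)\ge\lambda a-\lambda^q\int\HH[\mu]^q\,dm_z\ge\lambda a-\lambda^q .
\]
For $\lambda=(a/q)^{1/(q-1)}$ the right-hand side equals $(q-1)q^{-p}a^p$. The function $u_{\lambda\mu}$ is continuous at $z$ and lies below $\underline U_E$ in $E^c$. The result follows from \eqref{dual} and \eqref{inner}.
\end{proof}

\subsection{Maximality}

The first step below is the convexity argument of Marcus and V\'eron; see \cite[Section 4]{MV}. For a general set $E$ there is no initial trace with which to finish it, and we compare the functions along Brownian paths instead.

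\begin{proof}[Proof of Theorem \ref{lower}(ii)]
Write $U=\underline U_E$ and $O=E^c$. By Theorem \ref{upper} and part (i), there is $M=M(q)\ge1$ such that
\begin{equation}\label{dom}
u\le MU\quad\text{for every subsolution $u$ in $O$.}
\end{equation}

\noindent{\it Step 1.} Fix a subsolution $u$. Put $\eps=1/(2M)$ and $v=(1+\eps)U-\eps u$, so that $v\ge U/2$. By convexity, $(1+\eps)U^q\le v^q+\eps u^q$. Therefore $v$ is a supersolution. It suffices to prove that $u_\mu\le v$ for every $\mu\in\mathfrak M_q(E)$, because then $U\le v$, which means $u\le U$.

The function $g=(u_\mu-v)_+$ is continuous and subcaloric in $O$. By \eqref{umu},
\begin{equation}\label{gpot}
g\le\big(u_\mu-\tfrac12u_{2\mu}\big)_+\le\HH[u_{2\mu}^q]<\infty\quad\text{in }O.
\end{equation}

\noindent{\it Step 2.} Fix $z=(x,t)\in O$ and let $Z_\tau=(x+\sqrt2\,\mathsf B_\tau,t-\tau)$, where $\mathsf B$ is a standard Brownian motion with filtration $(\mathcal F_\tau)$. Let $\Theta\in(0,\infty]$ be the hitting time of $E$. For large $j$, let $\Theta_j$ be the exit time from $\{w:|w|<j,\ \operatorname{dist}(w,E)>1/j\}$. Then $Z_{\Theta_j}\in O$, $\Theta_j\uparrow\Theta$, and
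\[
g(z)\le\E_z\,g(Z_{\Theta_j}).
\]
The random variable $I=\int_0^\infty u_{2\mu}^q(Z_\tau)\,d\tau$ has finite expectation $\HH[u_{2\mu}^q](z)$. By \eqref{gpot} and the strong Markov property, $g(Z_{\Theta_j})\le\E_z[I\mid\mathcal F_{\Theta_j}]$. So the sequence $g(Z_{\Theta_j})$ is uniformly integrable. It remains to prove that it tends to $0$ almost surely.

\smallskip\noindent{\it Step 3.} On $\{\Theta=\infty\}$ this is clear, because $u_\mu$ vanishes for large negative times. Consider the event $\{\Theta<\infty\}$. The sequence $\HH[\mu](Z_{\Theta_j})$ is a nonnegative martingale, so $u_\mu(Z_{\Theta_j})$ is almost surely bounded. For $k>0$ put
\[
e_k(w)=k\,\E_w\big[e^{-k^{q-1}\Theta}\big],\qquad w\in O.
\]
This function solves $\partial_te_k-\Delta e_k+k^{q-1}e_k=0$ in $O$, and $0\le e_k\le k$. It is therefore a subsolution of \eqref{eq}, and \eqref{dom} gives $e_k\le2Mv$. By the strong Markov property and martingale convergence,
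\[
e_k(Z_{\Theta_j})=k\,e^{k^{q-1}\Theta_j}\,\E_z\big[e^{-k^{q-1}\Theta}\mid\mathcal F_{\Theta_j}\big]\longrightarrow k\quad\text{a.s. on }\{\Theta<\infty\}.
\]
Letting $k$ run through the integers, we see that $v(Z_{\Theta_j})\to\infty$ almost surely on this event. Hence $g(Z_{\Theta_j})=0$ for large $j$. We conclude that $g(z)=0$.
\end{proof}

\section{Evaluation of the capacity}

\subsection{The Wiener series}

In this subsection the constants depend on $N$ and $q$. We take $z=0$, use the variables $(y,\sigma)$ of Section 2, and put
\begin{equation}\label{omega}
\theta=\frac{|y|^2}\sigma,\qquad\omega=\frac{1+\theta}\sigma .
\end{equation}
The weight $h$ is essentially constant at the parabolic scale $\omega^{-1/2}$. The Hardy inequality of Lemma \ref{hardy} allows us to localize at this scale.

\begin{proof}[Proof of Theorem \ref{series}]
{\it Step 1: rescaling and cut-off functions.} Set $E_{k,n}=E\cap A_{k,n}(0)$, $\rho_{k,n}=2^{-k}(n+1)^{-1/2}$ and $h_{k,n}=2^{kN}e^{-n/4}$. Let
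\[
\mathcal N_{k,n}(\eta)=h_{k,n}\iint\Big(|\partial_\sigma\eta|^p+|D^2\eta|^p+\rho_{k,n}^{-p}|\nabla\eta|^p+\rho_{k,n}^{-2p}|\eta|^p\Big)\,dy\,d\sigma .
\]
Denote by $w_{k,n}$ the term of index $(k,n)$ in \eqref{CW}. Since $N+2-2p=N-\frac2{q-1}$, a change of scale gives
\begin{equation}\label{term}
w_{k,n}\approx\inf\{\mathcal N_{k,n}(\eta):\ \eta\in C_c^\infty(\R^{N+1}),\ \eta\ge1\text{ near }E_{k,n}\}.
\end{equation}
Choose $\chi'\in C_c^\infty(\frac18,2)$ equal to $1$ near $[\frac14,1]$, and $\chi''\in C_c^\infty(-1,2)$ equal to $1$ near $[0,1]$, both with values in $[0,1]$. Let $\chi_{k,n}=\chi'(4^k\sigma)\chi''(\theta-n)$, and let $A_{k,n}^*$ be its support. Each point of $S$ belongs to at most six of the sets $A^*_{k,n}$. We have
\begin{equation}\label{dtheta}
|\nabla\theta|^2=\frac{4\theta}\sigma,\qquad D^2\theta=\frac2\sigma I,\qquad\partial_\sigma\theta=-\frac\theta\sigma,\qquad\frac{|y|}\sigma\le\sqrt\omega .
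\end{equation}
Therefore, on $A^*_{k,n}$,
\begin{equation}\label{cut}
h\approx h_{k,n},\qquad\omega\approx\rho_{k,n}^{-2},\qquad|\nabla\chi_{k,n}|^2+|D^2\chi_{k,n}|+|\partial_\sigma\chi_{k,n}|\le C\omega .
\end{equation}

\noindent{\it Step 2: $\Capa_0(E)\le C\CW_E(0)$.} Let $\eta$ be admissible in \eqref{term} and put $f=|\CL(\chi_{k,n}\eta)|$. Then $\V f\ge\chi_{k,n}\eta\ge1$ on $E_{k,n}$. By \eqref{dtheta} and \eqref{cut}, $\int f^pdm\le C\mathcal N_{k,n}(\eta)$. Thus $\Capa_0(E_{k,n})\le Cw_{k,n}$. The sets $E_{k,n}$ cover $E\cap S$, and the claim follows by subadditivity.

\smallskip\noindent{\it Step 3: $\CW_E(0)\le C\Capa_0(E)$.} Let $\Lambda$ be a finite set of indices. Apply Lemma \ref{smooth} to $K=\bigcup_\Lambda E_{k,n}$ and put $\phi=\V f$. For $(k,n)\in\Lambda$, the function $\chi_{k,n}\phi$ is admissible in \eqref{term}. We use the classical estimate
\[
\|\partial_\sigma\eta\|_{L^p}+\|D^2\eta\|_{L^p}\le C\|\partial_\sigma\eta-\Delta\eta\|_{L^p}\qquad\forall\eta\in C_c^\infty(\R^{N+1})
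\]
(see \cite[Chapter IV]{LSU}), together with $|\partial_\sigma\phi-\Delta\phi|\le f+\sqrt\omega\,|\nabla\phi|$ and \eqref{cut}. They give
\[
w_{k,n}\le C\mathcal N_{k,n}(\chi_{k,n}\phi)\le C\int_{A^*_{k,n}}\big(f+\sqrt\omega\,|\nabla\phi|+\omega\phi\big)^p\,dm .
\]
By Lemma \ref{hedberg}, $\sqrt\omega\,|\nabla\phi|\le C(\omega\phi+f^*)$. We sum over $\Lambda$ and apply \eqref{max} and Lemma \ref{hardy}:
\[
\sum_\Lambda w_{k,n}\le C\int(f+f^*+\omega\phi)^p\,dm\le C\int f^p\,dm\le C\big(\Capa_0(E)+\eps\big).
\]
Since $\Lambda$ and $\eps$ are arbitrary, the proof is complete.
\end{proof}

\subsection{Initial sets}

\begin{proof}[Proof of Theorem \ref{initial}]
Let $E=F\times\{0\}$. A solution in $\{t>0\}$ which tends to $0$ locally uniformly in $F^c$ as $t\to0$ becomes a solution in $E^c$ when it is extended by $0$. Conversely, $\overline U_E=\underline U_E$ is continuous in $E^c$ and vanishes for $t<0$. Hence $\overline u_F=\overline U_E$ for $t>0$.

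\smallskip\noindent{\it Proof of \eqref{Wstar}.} Only the one or two values of $k$ with $\frac12\le2^k\sqrt t\le1$ contribute to $\CW_E(x,t)$. For them, $E\cap A_{k,n}(x,t)=F_n\times\{0\}$. By \cite[Proposition 2.3]{BP},
\begin{equation}\label{trace}
C_{2,1,q'}(A\times\{0\})\approx\CB(A)\quad\text{for compact }A\subset\R^N.
\end{equation}
A dilation with ratio in $[\frac12,1]$ changes $\CB$ by a bounded factor. So $\CW_E\approx W_F^*$, and \eqref{Wstar} follows from Theorems \ref{main} and \ref{series}.

\smallskip\noindent{\it Proof of \eqref{gauss}.} By scaling, $\overline u_F(x,t)=(2t)^{-1/(q-1)}\overline u_{(F-x)/\sqrt{2t}}(0,\frac12)$. We may therefore take $z=(0,\frac12)$. Both capacities are continuous along increasing sequences. By Theorem \ref{main}, it is then enough to prove that $\Capa_z(K\times\{0\})\approx_q\CB^\gamma(K)$ for compact $K\subset\R^N$.

The kernel of $\CT_\tau$ with respect to $\gamma$ is symmetric and is given by Mehler's formula. For a measure $\nu$ on $K$,
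\[
\CT_\tau\nu(\eta)=(1-e^{-2\tau})^{-N/2}\int\exp\Big(\frac{|\xi|^2}2-\frac{|\xi-e^{-\tau}\eta|^2}{2(1-e^{-2\tau})}\Big)\,d\nu(\xi).
\]
To a measure $\mu$ on $K\times\{0\}$ we associate $d\nu=(2\pi)^{-N/2}e^{-|\xi|^2/2}d\mu$, so that $\nu(K)=\HH[\mu](z)$. Put $y=e^{-\tau}\eta$ and $2s=1-e^{-2\tau}$. Then $\HH[\mu](y,s)=\CT_\tau\nu(\eta)$ and $dm_z=e^{-2\tau}d\gamma(\eta)\,d\tau$. By Lemma \ref{wolff},
\[
\int\HH[\mu]^q\,dm_z=\int_0^\infty e^{-2\tau}\|\CT_\tau\nu\|^q_{L^q(\gamma)}\,d\tau\approx_q\|\CJ\nu\|_{L^q(\gamma)}^q .
\]
It remains to compare \eqref{dual} with the corresponding formula
\[
\CB^\gamma(K)^{1/p}=\sup\{\nu(K):\ \nu\ge0,\ \operatorname{supp}\nu\subset K,\ \|\CJ\nu\|_{L^q(\gamma)}\le1\}.\qedhere
\]
\end{proof}

\section{Applications}

\subsection{Large solutions}

\begin{proof}[Proof of Theorem \ref{wiener}]
By Theorem \ref{series}, (i) means that $\Capa_z(O^c)=\infty$. Theorem \ref{lower}(i) then gives (ii), and (ii) implies (iii). If (iii) holds, the hypothesis of Theorem \ref{upper} is satisfied for every $\lambda$. Hence $\Capa_z(O^c)=\infty$.
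\end{proof}

For domains of revolution the series can be summed. This gives a test of Kolmogorov--Petrovskii type, which for $q=2$ is due to Dhersin and Le Gall \cite{DL2}.

\begin{proposition}\label{kolm}
Let $q>1$, let $\ell:(0,1]\to[1,\infty)$ be continuous and nonincreasing, and let
\[
O=\{(y,-\sigma):\ 0<\sigma<1,\ |y|^2<\sigma\ell(\sigma)\}.
\]
The maximal solution in $O$ tends to $\infty$ at the origin if and only if
\[
\int_0^1\sigma^{-q'}\,\ell(\sigma)^{\frac1{q-1}+\frac N2}\,e^{-\ell(\sigma)/4}\,d\sigma=\infty .
\]
\end{proposition}

\begin{proof}
Put $d=\frac1{q-1}+\frac N2$ and $E=O^c$. Both $A_{k,n}$ and $A_{k,n}^*$ have volume $\approx2^{-k(N+2)}(n+1)^{N/2-1}$. Taking $\eta=\chi_{k,n}$ in \eqref{term}, we get
\[
w_{k,n}\le C\,4^{k/(q-1)}(n+1)^de^{-n/4}.
\]
In particular, the terms with $k\le0$ have a finite sum. If $A_{k,n}\subset E$, the zero-order term of $\mathcal N_{k,n}$ gives the reverse inequality.

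For $k\ge1$, the set $A_{k,n}$ is contained in $E$ if $n\ge\ell(4^{-k-1})$, and is disjoint from $E$ if $n+1<\ell(4^{-k})$. The function $\Psi(l)=\sum_{n\ge l}(n+1)^de^{-n/4}$ is nonincreasing, and $\Psi(l-1)\approx\Psi(l)\approx l^de^{-l/4}$ for $l\ge1$. Hence $\CW_E(0)=\infty$ if and only if $\sum_{k\ge1}4^{k/(q-1)}\Psi(\ell(4^{-k}))=\infty$. Since $\Psi\circ\ell$ is monotone, this is equivalent to the stated condition.
\end{proof}

\noindent{\it Remark.} For $\ell(\sigma)=1+a\log(1/\sigma)$ with $a>0$, blow-up at the origin occurs exactly when $a\le4/(q-1)$. Neither condition of \cite[Theorem 1.1]{NV} detects this threshold. Their sufficient condition involves $O^c\cap(B_{\varrho/30}\times(-30\varrho^2,-\varrho^2))$, which is empty for small $\varrho$. Their necessary condition is $\int_0^1\varrho^{-N-1}C_{2,1,q'}(O^c\cap Q_\varrho(0))\,d\varrho=\infty$. It holds for every $a$, by \eqref{trace} and the inequality $\CB(A)\ge|A|$, because $O^c\cap Q_\varrho(0)$ contains a horizontal annulus of measure $\approx\varrho^N$.

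\subsection{Comparison of the two series for initial sets}

\begin{proposition}\label{compare}
Let $q\ge q_c$ and let $W_F$ be given by \eqref{WMV}.
\begin{itemize}
\item[(i)] $W_F\le C(N,q)\,\overline u_F$ for every closed $F$.
\item[(ii)] If $q>3$, then $W_F\approx\overline u_F$ for every closed $F$.
\item[(iii)] If $q\le3$ and $F^j=\{y:j\le|y|^2\le j+1\}$, then $\overline u_{F^j}(0,1)/W_{F^j}(0,1)\to\infty$ as $j\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We may take $(x,t)=(0,1)$ and, by \eqref{Wstar}, replace $\overline u_F$ by $W_F^*$. Put $\beta=2/(q-1)\le N$ and $G_n=\sqrt{n+1}\,F_n$. Then $G_n\subset\{n\le|y|\le n+1\}$. After division by $(n+1)^{(\beta-N)/2}e^{-n/4}$, the $n$-th terms of $W_F^*$ and $W_F$ are respectively
\[
a_n=\CB(G_n),\qquad b_n=(n+1)^{N-\beta}\,\CB\Big(\frac{G_n}{n+1}\Big).
\]

(i) If $\beta=N$, then $b_n\le Ca_n$, because contractions increase Bessel capacities by at most a constant factor \cite[Section 5.2]{AH}. If $\beta<N$, let $\dot C$ be the Riesz $(2/q,q')$-capacity. It is homogeneous of degree $N-\beta$, it is at most a constant times $\CB$, and it is equivalent to $\CB$ on subsets of $\overline B_1$ \cite[Section 5.1]{AH}. Hence $b_n\approx\dot C(G_n)\le Ca_n$.

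\smallskip
(ii) Here $\beta<1$, and we must show that $a_n\le C\dot C(G_n)$. Let $\mathcal G$ and $\mathcal I$ be the Bessel and Riesz kernels of order $2/q$, and let $\nu$ be the Bessel capacitary measure of $G_n$. Then $\nu(G_n)=\|\mathcal G*\nu\|_{L^q}^q=a_n$, and $\mathcal G*(\mathcal G*\nu)^{q-1}\le1$ on the support of $\nu$ \cite[Section 2.5]{AH}. For compact $A$, the last inequality gives $\|\mathcal G*(\nu|_A)\|_{L^q}^q\le\nu(A)$, and hence $\nu(A)\le\CB(A)$.

For $r\ge1$, the set $G_n\cap B_r(y)$ is covered by $Cr^{N-1}$ unit balls. Thus $\nu(B_r(y))\le Cr^{N-1}$. Wolff's inequality \cite[Section 4.5]{AH} states that
\[
\|\mathcal I*\nu\|_{L^q}^q\approx\int\!\!\int_0^\infty\Big(\frac{\nu(B_r(y))}{r^{N-\beta}}\Big)^{q-1}\frac{dr}r\,d\nu(y),
\]
and that the same holds for $\mathcal G$ with the inner integral restricted to $(0,1)$. Therefore
\[
\|\mathcal I*\nu\|_{L^q}^q\le Ca_n+Ca_n\int_1^\infty r^{(\beta-1)(q-1)}\frac{dr}r\le Ca_n .
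\]
By the dual formula for $\dot C$, we get $a_n\le C\dot C(G_n)$.

\smallskip
(iii) Here $\beta\ge1$. For $F=F^j$, the set $G_j$ is a shell of outer radius $j+1$ and thickness at least $\frac12$. So $a_j\ge|G_j|\ge cj^{N-1}$. Only the indices $n=j-1,j,j+1$ contribute to $W_{F^j}$. For them, $G_n/(n+1)\subset\Sigma_j:=\{1-\frac1j\le|y|\le1\}$. Hence
\[
\frac{W^*_{F^j}(0,1)}{W_{F^j}(0,1)}\ge\frac{c\,j^{\beta-1}}{\CB(\Sigma_j)} .
\]
If $q<3$, this tends to $\infty$ because $\beta>1$. If $q=3$, then $\beta=1$ and $\CB(\Sigma_j)$ decreases to $\CB(\partial B_1)$. This limit is $0$, since sets of finite $(N-\beta)$-dimensional Hausdorff measure have zero capacity \cite[Section 5.1]{AH}.
\end{proof}

\noindent{\it Remark.} The discrepancy with \cite{MV} comes from the last display in the proof of the quasi-additivity lemma in its Section 2.4. There the inhomogeneous Bessel capacity is rescaled by a large factor as if it were homogeneous. The terms of $W^*_F$ appear in that proof just before this step. For $q\ge q_c$, the upper half of \eqref{Wstar} is thus the estimate to which the method of \cite{MV} leads.

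\appendix
\section{Appendix}

The first inequality was used in the proof of Theorem \ref{series}. The notation is that of Section 2.1 and \eqref{omega}. For $p=2$, with the smaller weight $1/\sigma$ in place of $\omega$, it appears in \cite[Section 2]{DD}.

\begin{lemma}\label{hardy}
There is $C=C(N,q)$ such that $\int(\omega\V f)^p\,dm\le C\int f^p\,dm$ for all $f\ge0$.
\end{lemma}

\begin{proof}
We use Schur's test. Put $b=p-1$, $\eps=1/(16(N+b))$ and
\[
\psi=\sigma^{1/2}e^{\eps\theta},\qquad g=\sigma^{-b/2}e^{G(\theta)},\qquad G(\theta)=b\eps\theta+b\log(1+\eps\theta).
\]
Then $g\approx(\omega\psi)^b$, $b\eps\le G'\le2b\eps$ and $G''\le0$. Using \eqref{dtheta} and $y\cdot\nabla\theta=2\theta$, we find
\begin{align*}
\CL\psi&=\frac\psi\sigma\Big(\frac12-2N\eps+\eps(1-4\eps)\theta\Big)\ge c\,\omega\psi,\\
-\partial_\sigma g-\Delta g&=\frac g\sigma\Big(\frac b2-2NG'+\theta G'(1-4G')-4\theta G''\Big)\ge\frac g\sigma\Big(\frac b4+\frac{b\eps}2\theta\Big)\ge c\,\omega g .
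\end{align*}
A nonnegative supersolution of the heat equation dominates the Duhamel integral of its source term. We apply this to $h\psi$ with time variable $\sigma$, and to $g$ with time variable $s=-\sigma$. We obtain
\[
\V[\omega\psi]\le C\psi,\qquad\HH[\omega g\mathbf 1_S]\le Cg\quad\text{in }S.
\]
By H\"older's inequality,
\[
(\omega\V f)^p\le\omega^p\,\big(\V[\omega\psi]\big)^b\,\V\big[f^p(\omega\psi)^{-b}\big]\le C\,\omega g\,\V[f^p/g].
\]
Fubini's theorem now gives
\[
\int(\omega\V f)^p\,dm\le C\int\frac{f^p}g\,\HH[\omega g\mathbf 1_S]\,dm\le C\int f^p\,dm.\qedhere
\]
\end{proof}

The second inequality is a Gaussian analogue of Wolff's inequality. Its proof uses two classical tools for symmetric Markov semigroups, both found in \cite{St}: Stein's analyticity theorem and Rota's representation by martingales. We write $\|\cdot\|$ for the norm of $L^q(\gamma)$, and all constants depend on $q$ only.

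\begin{lemma}\label{wolff}
For every finite nonnegative measure $\nu$ with compact support in $\R^N$,
\[
\|\CJ\nu\|^q\approx_q\int_0^\infty e^{-2\tau}\|\CT_\tau\nu\|^q\,d\tau .
\]
\end{lemma}

\begin{proof}
Each function $\CT_\tau\nu$ is bounded, and $\tau\mapsto\|\CT_\tau\nu\|$ is nonincreasing. So the right-hand side is equivalent, with absolute constants, to
\[
\Sigma=\sum_{j\ge1}2^{-j}\|\CT_{2^{-j}}\nu\|^q .
\]

\noindent{\it Step 1: $\Sigma\le C\|\CJ\nu\|^q$.} Assume that $\CJ\nu\in L^q(\gamma)$, and put $R_j=2^j\int_0^\infty e^{-2^j\tau}\CT_\tau\nu\,d\tau$. Since
\[
\sum_{j\ge1}2^{j(1-1/q)}e^{-2^j\tau}\le C\tau^{\frac1q-1}e^{-\tau},
\]
we have $\sum_{j\ge1}2^{-j/q}R_j\le C\CJ\nu$ pointwise. The terms are nonnegative, so $\sum_j2^{-j}\|R_j\|^q\le C\|\CJ\nu\|^q$.

By \cite[Chapter III, Theorem 1]{St}, a symmetric Markov semigroup extends to a holomorphic family of contractions of $L^q$ in a sector which depends only on $q$. By Cauchy's formula, the norm of $\tau\mathcal A\CT_\tau$ on $L^q(\gamma)$ is then at most $C$. Since $\CT_{2^{-j}}\nu=(I-2^{-j}\mathcal A)\CT_{2^{-j}}R_j$, we get $\|\CT_{2^{-j}}\nu\|\le C\|R_j\|$. This proves the claim.

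\smallskip\noindent{\it Step 2: $\|\CJ\nu\|^q\le C\Sigma$.} Fix $a\in[1,2]$ and put $\tau_j=a2^{-j}$ for $j\ge1$. Let $X$ be the stationary Ornstein--Uhlenbeck process, and let $\mathcal F_j$ be the $\sigma$-field generated by $X_{\tau_1},\dots,X_{\tau_j}$. Take $\psi\ge0$ with $\|\psi\|_{L^p(\gamma)}\le1$. By reversibility and the Markov property,
\[
Y_j=\CT_{\tau_j}\nu(X_{\tau_j})\quad\text{and}\quad\psi_j=\CT_{\tau_j}\psi(X_{\tau_j})
\]
are nonnegative $(\mathcal F_j)$-martingales. Moreover $\E[Y_j\psi_j]=\int\psi\,\CT_{2\tau_j}\nu\,d\gamma$.

Let $\psi_0^*=0$, $\psi_j^*=\max_{i\le j}\psi_i$ and $D_i=\psi_i^*-\psi_{i-1}^*\ge0$. Then $\psi_j\le\sum_{i\le j}D_i$, and $\E[Y_jD_i]=\E[Y_iD_i]$ for $i\le j$. Hence
\[
\sum_j\tau_j^{1/q}\,\E[Y_j\psi_j]\le\sum_i\Big(\sum_{j\ge i}\tau_j^{1/q}\Big)\E[Y_iD_i]\le C\,\E\Big[\sup_i\big(\tau_i^{1/q}Y_i\big)\,\sup_i\psi_i\Big].
\]
By the inequalities of H\"older and Doob, the last expression is at most $C(\sum_i\tau_i\,\E Y_i^q)^{1/q}\le C\Sigma^{1/q}$. By duality,
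\[
\Big\|\sum_{j\ge1}\tau_j^{1/q}\,\CT_{2\tau_j}\nu\Big\|\le C\Sigma^{1/q}.
\]
Integrating with respect to $da/a$ over $[1,2]$, we get $\|\int_0^1\tau^{1/q-1}\CT_{2\tau}\nu\,d\tau\|\le C\Sigma^{1/q}$. This controls the part of $\CJ\nu$ corresponding to $\tau\le2$. The remaining part has norm at most $\|\CT_2\nu\|\le C\Sigma^{1/q}$.
\end{proof}

\end{document}
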